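# Chance and Choice Make MITL Undecidable!

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study model checking for Metric Interval Temporal Logic (MITL) on probabilistic timed automata (PTAs) and continuous-time Markov decision processes (CTMDPs). Model checking is decidable if either the probabilities or the timing constraints are removed. We show that it is undecidable when both are present. For a fixed formula, it is $\Pi^0_2$-hard to tell whether the optimal probability is $0$ or $1$, even for PTAs without clocks and for CTMDPs with all rates equal to $1$. We also determine two exact degrees: almost-sure satisfaction is $\Sigma^1_1$-complete for PTAs, and the threshold problem is $\Pi^0_2$-complete for CTMDPs. Over a bounded horizon, the optimal probability in a CTMDP can be approximated.

## 1 Introduction

Many embedded systems combine deadlines, random events and decisions. A network node, for instance, must deliver packets on time over a link that drops them at random, and it may choose when to retransmit. Two models are standard for such systems. In a *probabilistic timed automaton* (PTA) [16], a scheduler chooses delays and actions, and the outcome of an action is random. In a *continuous-time Markov decision process* (CTMDP), the delays are random too. Requirements such as "every packet is acknowledged within five time units" are naturally written in MITL [2]. The task is then to compute the best, or the worst, probability with which a scheduler meets the requirement.

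Each half of this problem was solved in the 1990s. Alur, Feder and Henzinger [2] decide MITL on timed automata, and Courcoubetis and Yannakakis [10] decide LTL on Markov decision processes. For the combination, only partial results are available. H. Fu *et al.* [14] solve the case of PTAs against *deterministic* timed automata, which do not capture MITL. They also prove undecidability for nondeterministic timed automata. However, those automata have an undecidable universality problem even without probabilities [1], whereas validity of MITL is decidable. With exponential delays, Chen *et al.* treat CTMDPs against one-clock deterministic timed automata [8], and Markov chains against time-bounded formulas [7].

More is known about two-player games. Synthesis is undecidable for Metric Temporal Logic (MTL) [4], and also for MITL, on infinite words [12] and on finite words [6]. These results do not settle the probabilistic problem. A coin may overlook a cheating scheduler, so replacing one player by a coin gives no gap between the optimal probabilities. Moreover, in a CTMDP nobody controls the delays on which the encodings depend.

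To our knowledge, the following questions have therefore remained open. (*i*) Is it decidable whether a PTA or a CTMDP satisfies an MITL formula almost surely, or with positive probability? (*ii*) Can the optimal probability be approximated? (*iii*) Does it help to fix the formula, or to consider only safety properties? (*iv*) If these problems are undecidable, what are their degrees?

We answer (*i*), (*ii*) and (*iii*) negatively for both models (Theorem 1). For (*iv*), we show that almost-sure satisfaction in PTAs is $\Sigma^1_1$-complete (Theorem 2). For CTMDPs, we show that the threshold problem is $\Pi^0_2$-complete, and that the optimal probabilities are exactly the left-computably enumerable reals of $[0,1]$ (Theorem 3). The upper bounds hold for full MTL.

Our reductions encode channel machines, as in [4]. We use two devices of Brihaye *et al.* [6]: the formula inspects a single marked read, which removes the need for punctual constraints, and reads are interleaved with delayed writes instead of being matched exactly. Repeating an unlikely experiment so that only the ratio of two small probabilities matters goes back to Freivalds [13] and to Condon and Lipton [9]. The new ingredient is a protocol in which the scheduler must vouch for the timing of every read and a coin audits its claims. We prove that honesty is then optimal, so that the optimal probability equals a number computed by the machine. The upper bound for CTMDPs exploits long delays, which erase all timing information, as in the study of reactive stochastic timed automata [3]. It then adapts the end-component analysis of [10].

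## 2 Model checking probabilistic timed systems

A *timed word* over a finite set $AP$ of propositions is an infinite sequence $\rho=(L_0,\tau_0)(L_1,\tau_1)\cdots$ with $L_i\subseteq AP$ and $0=\tau_0\le\tau_1\le\cdots$.

**Timed logics.** MTL formulas are given by
$$\varphi::=\top\mid a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathsf U_I\,\varphi ,$$
where $a\in AP$ and $I$ is an interval with endpoints in $\mathbb N\cup\{\infty\}$. MITL forbids singular intervals. We use the pointwise semantics throughout: $\alpha\,\mathsf U_I\,\beta$ holds at position $i$ if $\beta$ holds at some $j>i$ with $\tau_j-\tau_i\in I$, and $\alpha$ holds strictly between $i$ and $j$. A word satisfies a formula if its position $0$ does. We omit $I=[0,\infty)$ and write ${>}1$ for $(1,\infty)$. As usual, $\bigcirc\alpha=\neg\top\,\mathsf U\,\alpha$, $\Diamond_I\alpha=\top\,\mathsf U_I\,\alpha$ and $\Box\alpha=\neg\Diamond\neg\alpha$.

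**Models.** A *Markov decision process* (MDP) has finitely many states, each labelled by a subset of $AP$, and an initial state. Each state has a finite non-empty set of actions, and each action has a rational distribution over successor states. There are two ways to add time.

- A *CTMDP* gives each action of each state a positive rational rate. On entering a state, the scheduler chooses an action. The delay is exponentially distributed with the corresponding rate, and the successor is drawn independently.
- A *PTA* adds clocks, invariants and guards, and its distributions also select the clocks to reset. The scheduler chooses a delay and an action that respect the constraints. It must make time diverge almost surely.

Schedulers are measurable, may be randomised, and see the whole history, including timestamps. A run yields the timed word of the labels of the visited states and the times at which they are entered.

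Our lower bounds need only the simplest instances. For an MDP $M$, let $M^{\exp}$ be the CTMDP in which all rates are $1$. Let $M^{\rm free}$ be the PTA without clocks, in which the scheduler may choose any delay.

**Decision problems.** The *value* of $\varphi$ in a model $\mathcal M$ is
$$\mathrm{val}(\mathcal M,\varphi)=\sup_\sigma \Pr\nolimits^\sigma_{\mathcal M}(\varphi).$$
The worst-case probability is $1-\mathrm{val}(\mathcal M,\neg\varphi)$. The four *qualitative problems* ask whether some, or every, scheduler satisfies $\varphi$ with probability $1$, or with positive probability. The *threshold problem* asks whether $\mathrm{val}(\mathcal M,\varphi)\ge\theta$ for a given rational $\theta$. A real is *left-c.e.* if it is the supremum of a computable sequence of rationals.

*Example 1.* Let $M$ have a single state, labelled $a$, and let $\varphi=\Box\Diamond_{[0,1]}a$. The value of $\varphi$ is $1$ in $M^{\rm free}$. It is $0$ in $M^{\exp}$, where arbitrarily long delays occur almost surely. Arbitrarily dense bursts of events also occur almost surely in $M^{\exp}$. Bursts are the source of our lower bounds, and long delays that of our upper bound.

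We use two theorems of Lévy [18]. Let $(\mathcal F_k)$ be a filtration. The *conditional Borel–Cantelli lemma* says that, almost surely, events $E_k\in\mathcal F_k$ occur infinitely often exactly when $\sum_k\Pr(E_k\mid\mathcal F_{k-1})=\infty$. The *zero–one law* says that $\Pr(E\mid\mathcal F_k)$ converges almost surely to the indicator of $E$, for every $E\in\sigma(\bigcup_k\mathcal F_k)$.

## 3 Qualitative and approximate model checking are undecidable

We handle both models with one reduction. From a channel machine we build an MDP $M$, and we analyse $M^{\exp}$ and $M^{\rm free}$ together.

**Channel machines with scores.** A *machine* $\mathcal S$ is a finite control graph operating on a fifo channel over $\{0,1\}$. It has an initial state $q_0$ and a halting state $q_h$ without outgoing transitions. Every other state has either a single transition, which writes a message ($!0$ or $!1$), or two transitions, which read $0$ and $1$ respectively ($?0$ and $?1$). On *input* $n$, the channel initially contains $1^n0$. We require that every cycle of the control graph contain a read, and that no input lead to a read from the empty channel.

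Suppose $\mathcal S$ halts on $n$ after writing $m_1,\dots,m_l$, not counting the input. Its *score* on $n$ is the binary number
$$x_n=0.m_lm_{l-1}\cdots m_1<1 .$$
Let $x(\mathcal S)$ be the supremum of the scores, or $0$ if $\mathcal S$ never halts.

**Proposition 1 (cf. [5]).** *From a Turing machine computing a partial function $f:\mathbb N\to\{0,1\}^*$, one can build a machine that halts on $n$ if and only if $f(n)$ is defined, and whose last writes then spell $f(n)$.*

This is the usual simulation, which rotates the tape through the channel, coded in binary blocks and followed by a separator. A last rotation decodes the output and drops the separator.

**The decision process.** Fix a machine $\mathcal S$ and a rational *audit probability* $p\in(\frac12,1)$. The MDP $M$ has the following states:

- an unlabelled initial state, and a state labelled $\mathit{start}$;
- a *loading state*, labelled $w_1$ and $\mathit{more}$;
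- *simulation states* $\langle o,q,b\rangle$, where $o$ is the operation just performed, $q$ is a state of $\mathcal S$, and $b\in\{0,1\}$ is a *flag*; the label is $w_m$ if $o={!m}$ and $r_m$ if $o={?m}$;
- four *end states* $\mathit{yes}$, $\mathit{no}$, $\mathit{win}$, $\mathit{lose}$, labelled by their names.

The initial state and the end states lead to $\mathit{start}$. From $\mathit{start}$ and from the loading state, the scheduler moves either to the loading state or to $\langle !0,q_0,0\rangle$. In this way it writes an input $1^n0$ of its choice.

To *advance* from $\langle o,q,b\rangle$ means the following. If $q=q_h$, the process moves to $\mathit{win}$ if $b=1$ and to $\mathit{lose}$ if $b=0$. Otherwise the scheduler selects a transition $(q,o',q')$, and the process moves to $\langle o',q',b'\rangle$. If $o'={!m}$, a fair *flag coin* decides between $b'=m$ and $b'=b$. If $o'$ is a read, then $b'=b$.

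After a write, the process simply advances. After a read, the scheduler has two options:

- it *objects*, and the process moves to $\mathit{no}$; or
- it *accepts*, and an *audit coin* is tossed. With probability $p$ the coin is *up* and the process moves to $\mathit{yes}$. Otherwise the process advances.

An *episode* is the part of a run from a visit to $\mathit{start}$ up to the next end state, if there is one. Since every cycle of $\mathcal S$ contains a read, an episode that finishes loading ends almost surely. Along the halting computation on $n$, the final flag is $1$ with probability $\sum_i m_i2^{-(l-i+1)}=x_n$.

**Encoding the channel.** The MDP does not store the channel, so we recover it from the timestamps. In a given episode, let $u_1\le u_2\le\cdots$ be the times of the writes, loading included. Let $t_1\le t_2\le\cdots$ be the times of the reads, and put $t_0=-\infty$. The writes *due* at the $k$-th read are
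$$D_k=\{\,j\mid t_{k-1}\le u_j+1<t_k\,\}.$$
We consider two conditions on this read:

- **C1** It is *on time*: $D_k$ is a singleton.
- **C2** It is *correct*: it is on time, and it carries the message of the write in $D_k$.

Both are determined by the history up to the read.

**Lemma 1.** *(a) If the first $k$ reads of an episode are on time, then $D_i=\{i\}$ for all $i\le k$. If they are correct, then the operations preceding the next read follow the computation of $\mathcal S$ on the loaded input.*

*(b) Consider a finite or infinite sequence of operations in which, for all $k$, the $k$-th read comes after the $k$-th write. It has strictly increasing timestamps such that $u_k+1<t_k<u_{k+1}+1$ for every read $k$, the second inequality being dropped if there is no write $k+1$. For any such timestamps, $D_k=\{k\}$ for all $k$.*

*Proof.* (a) The sets $D_1,\dots,D_i$ are consecutive disjoint intervals whose union is the initial segment $\{j\mid u_j+1<t_i\}$. If they are singletons, then $D_i=\{i\}$. So the $i$-th read comes after the $i$-th write and, if correct, returns its message. This is the fifo discipline.

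(b) Choose the timestamps in order, keeping the current time below $u_j+1$ for every write $j$ not yet read. Place a write after the current time and before all these deadlines. Place the $k$-th read in $(u_k+1,u_{k+1}+1)$ if write $k+1$ has occurred, and anywhere after $u_k+1$ otherwise. In the latter case, a later write $k+1$ has $u_{k+1}>t_k$. The last claim follows from the definition of $D_k$. ∎

We say that the scheduler *lies* at a read if it accepts a read that is not correct, or objects without grounds. In $M^{\exp}$, an objection has grounds when the read is not on time. In $M^{\rm free}$ the scheduler chooses the delays itself, and an objection never has grounds.

**The formulas.** Let $w=w_0\vee w_1$, $r=r_0\vee r_1$ and $\mathit{end}=\mathit{yes}\vee\mathit{no}\vee\mathit{win}\vee\mathit{lose}$. We abbreviate $\neg\mathit{end}\,\mathsf U_I\,\alpha$ by $\mathsf E_I\,\alpha$, which says that $\alpha$ holds later in the current episode. The first three formulas locate the last two reads, and the writes due at the last one:
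$$\begin{aligned}
\mathit{last}&=r\wedge\bigcirc(\mathit{yes}\vee\mathit{no}),\\
\mathit{prev}&=r\wedge\big((\neg r\wedge\neg\mathit{end})\,\mathsf U\,\mathit{last}\big),\\
\mathit{due}&=w\wedge\mathsf E_{>1}\mathit{last}\wedge\neg\mathsf E_{>1}\mathit{prev}.
\end{aligned}$$
The next two express C1 and C2 for that read:
$$\begin{aligned}
\mathit{ontime}&=\mathsf E\,\mathit{due}\wedge\neg\mathsf E(\mathit{due}\wedge\mathsf E\,\mathit{due}),\\
\mathit{correct}&=\mathit{ontime}\wedge\textstyle\bigvee_{m}\big(\mathsf E(\mathit{due}\wedge w_m)\wedge\mathsf E(\mathit{last}\wedge r_m)\big).
\end{aligned}$$
Let $\gamma=\mathit{ontime}$ for $M^{\exp}$ and $\gamma=\top$ for $M^{\rm free}$, and put
$$\mathit{caught}=\mathit{start}\wedge\big((\mathsf E\,\mathit{yes}\wedge\neg\mathit{correct})\vee(\mathsf E\,\mathit{no}\wedge\gamma)\big),\qquad \mathit{bad}=\mathit{caught}\vee\mathit{lose}.$$

**Lemma 2.** *The formula $\mathit{caught}$ holds at the first position of an episode if and only if the episode ends in $\mathit{yes}$ or $\mathit{no}$ and the scheduler lied at its last read.*

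*Proof.* Suppose the episode ends in $\mathit{yes}$ or $\mathit{no}$ after its $k$-th read; otherwise both sides are false. Within the episode, $\mathit{last}$ holds only at read $k$, and $\mathit{prev}$ only at read $k-1$ (nowhere if $k=1$). Write $j$ therefore satisfies $\mathsf E_{>1}\mathit{last}$ exactly when $u_j+1<t_k$, and $\mathsf E_{>1}\mathit{prev}$ exactly when $u_j+1<t_{k-1}$. So $\mathit{due}$ marks exactly $D_k$, and $\mathit{ontime}$ and $\mathit{correct}$ express C1 and C2. ∎

An episode is *winning* if it ends in $\mathit{win}$, and *bad* if $\mathit{bad}$ holds somewhere in it. No episode is both. Our three specifications are
$$\varphi_{\rm rec}=\Box\Diamond\mathit{win}\wedge\Diamond\Box\neg\mathit{bad},\qquad
\varphi_{\rm safe}=\Box\neg(\mathit{bad}\vee\mathit{win}\vee\mathit{more}),\qquad
\varphi_{\rm reach}=\neg\mathit{bad}\;\mathsf U\;\mathit{win}.$$
They do not depend on $\mathcal S$ or $p$. Every violation of $\varphi_{\rm safe}$ is witnessed by a finite prefix, and so is every satisfaction of $\varphi_{\rm reach}$.

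**Honesty is optimal.** Fix a history that has just finished loading $n$, and number the subsequent simulation states $1,2,\dots$. We generate the rest of the episode from independent random variables, one of each kind per step: an audit coin, a flag coin and, in $M^{\exp}$, a delay.

The same variables define an *ideal episode*, which follows the true computation of $\mathcal S$ on $n$. At each read, it ends in $\mathit{no}$ if we are in $M^{\exp}$ and the read is not on time. Failing that, it ends in $\mathit{yes}$ if the audit coin is up. If it completes the computation, it ends in $\mathit{win}$ or $\mathit{lose}$ according to the flag.

Whether the ideal episode completes does not depend on the flag coins. Hence, if it completes with probability $h$, then
$$\Pr(\text{it ends in }\mathit{win})=h\,x_n,\qquad \Pr(\text{it ends in }\mathit{lose})=h\,(1-x_n).\tag{1}$$
If $\mathcal S$ does not halt on $n$, both probabilities are $0$.

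**Lemma 3.** *If the scheduler does not lie, then the actual and ideal episodes end in the same state, or are both infinite. If its first lie is at step $i$, then the ideal episode also reaches step $i$, and that step is a read.*

*Proof.* Suppose the actual episode reaches step $i$ with no earlier lie. Its earlier reads were accepted, were correct, and had their audit coins down. By Lemma 1(a), the two episodes agree before step $i$. Their $i$-th operations are then the same write, or are both reads.

Consider the case of reads. Being on time does not depend on the message, so in $M^{\exp}$ both reads are on time or neither is. If the scheduler does not lie at step $i$, there are two possibilities. Either it objects with grounds, and both episodes end in $\mathit{no}$. Or it accepts a correct read, which is the true operation, and the audit coin has the same effect on both episodes. ∎

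The *honest scheduler for $n$* loads $n$ and selects the true transitions. In $M^{\exp}$, it accepts a read exactly when the read is on time. In $M^{\rm free}$, it uses the timestamps of Lemma 1(b) and always accepts. It also waits one time unit in each end state, so that time diverges almost surely. By Lemma 1, it never lies.

If $\mathcal S$ halts on $n$, each episode of this scheduler completes the computation with a fixed probability $h_n>0$. For $M^{\exp}$, this holds because the delays that satisfy the strict inequalities of Lemma 1(b) form a non-empty open set. By (1), a completed episode is winning with probability $x_n$.

The next lemma says that no scheduler obtains better odds.

**Lemma 4.** *Let $x\in(0,1)$ satisfy $x\ge x(\mathcal S)$ and $1-p\le px$. For every scheduler and every history ending in $\mathit{start}$, the episode that begins there satisfies*
$$(1-x)\Pr(\text{winning})\le x\Pr(\text{bad}).$$

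*Proof.* Let $Y$ be $1-x$ if the episode is winning, $-x$ if it is bad, and $0$ otherwise. We must show that $\mathbb E[Y]\le0$. An episode that loads forever has $Y=0$, so we may condition on a history that has just loaded some $n$.

Let $Y^*$ be $1-x$ if the ideal episode ends in $\mathit{win}$, $-x$ if it ends in $\mathit{lose}$, and $0$ otherwise. By (1), $\mathbb E[Y^*]$ is $0$ or $h(x_n-x)$, so $\mathbb E[Y^*]\le0$. If there is no lie, then $Y=Y^*$ by Lemmas 2 and 3.

Let $\Lambda_i$ be the event that the first lie is at step $i$. It is determined before the $i$-th audit coin is tossed, and so is independent of that coin. On $\Lambda_i$ there are two cases.

- If the coin is up, the actual episode ends at once and $Y=-x$ by Lemma 2. The ideal episode ends in $\mathit{yes}$ or $\mathit{no}$ by Lemma 3, so $Y^*=0$.
- If the coin is down, then $Y-Y^*\le(1-x)+x=1$.

Thus $\mathbb E[(Y-Y^*)\mathbf 1_{\Lambda_i}]\le(1-p-px)\Pr(\Lambda_i)\le0$. Summing over $i$ gives $\mathbb E[Y]\le\mathbb E[Y^*]\le0$. ∎

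**Proposition 2.** *Let $\mathcal M$ be $M^{\exp}$ or $M^{\rm free}$.*

1. *Let $p=\frac23$. If $x(\mathcal S)=1$, some scheduler satisfies $\varphi_{\rm rec}$ almost surely. Otherwise $\mathrm{val}(\mathcal M,\varphi_{\rm rec})=0$.*
2. *If $\mathcal S$ does not halt on $0$, some scheduler satisfies $\varphi_{\rm safe}$ almost surely. Otherwise $\mathrm{val}(\mathcal M,\varphi_{\rm safe})=0$.*
3. *$x(\mathcal S)\le\mathrm{val}(\mathcal M,\varphi_{\rm reach})\le\max\big(x(\mathcal S),\frac{1-p}{p}\big)$.*

*Proof.* 1. Suppose $x(\mathcal S)=1$, and choose inputs $n_j$ with $x_{n_j}\ge1-2^{-j}$. In phase $j$, play honestly for $n_j$ until an episode ends in $\mathit{win}$ or $\mathit{lose}$. Each phase ends almost surely, and it ends in $\mathit{lose}$ with probability at most $2^{-j}$. By Borel–Cantelli, almost surely all but finitely many phases end in $\mathit{win}$. As $\mathit{caught}$ never holds, $\varphi_{\rm rec}$ holds almost surely.

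Suppose $x(\mathcal S)<1$. Lemma 4 applies with $x=\max(x(\mathcal S),\frac12)$. Let $W_k$ and $B_k$ be the events that the $k$-th episode exists and is winning, respectively bad. Let $\mathcal F_k$ be generated by the history up to the start of episode $k+1$, or by the whole run if there is no such episode. Then
$$\Pr(W_k\mid\mathcal F_{k-1})\le\tfrac{x}{1-x}\Pr(B_k\mid\mathcal F_{k-1}).$$
By the conditional Borel–Cantelli lemma, almost every run with infinitely many winning episodes has infinitely many bad ones.

2. If $\mathcal S$ does not halt on $0$, the honest scheduler for $0$ satisfies $\varphi_{\rm safe}$. Suppose it halts, and consider an episode of any scheduler. Visiting the loading state violates $\varphi_{\rm safe}$. Otherwise the input is $0$, and the ideal episode completes with probability $h_0>0$, whatever the earlier history. When it completes, the actual episode contains a lie or ends in $\mathit{win}$ or $\mathit{lose}$, by Lemma 3. A first lie is caught with probability at least $p$. So each episode violates $\varphi_{\rm safe}$ with conditional probability at least $ph_0$. Episodes with input $0$ end almost surely, so $\Pr(\varphi_{\rm safe})\le(1-ph_0)^k$ for all $k$.

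3. If $\mathcal S$ halts on $n$, the honest scheduler for $n$ satisfies $\varphi_{\rm reach}$ with probability $x_n$. This gives the lower bound. Let $x$ be the claimed upper bound; we may assume $x<1$. Let $W$ and $B$ be the events that the first episode that is winning or bad exists and is winning, respectively bad. Apply Lemma 4 to each episode whose predecessors are neither, and sum. We obtain
$$(1-x)\Pr(W)\le x\Pr(B)\le x(1-\Pr(W)).$$
Hence $\Pr(\varphi_{\rm reach})=\Pr(W)\le x$. ∎

**Theorem 1.** *The following hold for CTMDPs with all rates $1$, and for PTAs without clocks. In each case the formula is a fixed MITL formula whose only intervals are $[0,\infty)$ and $(1,\infty)$.*

1. *It is $\Pi^0_2$-hard to distinguish models in which some scheduler satisfies $\varphi_{\rm rec}$ almost surely from models in which its value is $0$.*
2. *The same distinction is $\Pi^0_1$-hard for the safety formula $\varphi_{\rm safe}$.*
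3. *For every $\varepsilon>0$, it is $\Sigma^0_1$-hard to distinguish value $1$ from value at most $\varepsilon$ for $\varphi_{\rm reach}$. Moreover, every left-c.e. real in $(0,1]$ is the value of $\varphi_{\rm reach}$ in some model.*

*Proof.* We apply Propositions 1 and 2 to suitable functions $f$. Let $T$ be a Turing machine.

For item 1, let $f(n)=1^n$ if $T$ halts on $n$, and leave $f(n)$ undefined otherwise. The scores satisfy $1-2^{-n}\le x_n<1$. So $x(\mathcal S)=1$ exactly when $T$ halts on infinitely many inputs, which is a $\Pi^0_2$-complete property.

For item 2 and the first claim of item 3, let $f(n)=1^n$ if $T$ halts on the empty tape, and leave it undefined otherwise. In the first case $\mathcal S$ halts on $0$ and $x(\mathcal S)=1$. In the second it never halts and $x(\mathcal S)=0$. Choose $p$ with $\frac{1-p}{p}\le\varepsilon$.

Finally, let $y\in(0,1]$ be the limit of a computable non-decreasing sequence of positive rationals $y_n$. When $y_n\ge2^{-n}$, let $f(n)$ be the $n$-bit representation of $\lfloor2^ny_n\rfloor-1$, least significant bit first. Then $y_n-2^{1-n}<x_n<y_n$, so $x(\mathcal S)=y$. Choose $p$ with $\frac{1-p}{p}\le y$. ∎

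Since MITL is closed under negation, we obtain:

**Corollary 1.** *For PTAs and for CTMDPs against MITL, all four qualitative problems are undecidable. Neither the best nor the worst probability can be computed to within any fixed error smaller than $\frac12$.*

*Remark 1.* Some authors let a CTMDP scheduler see the current delay before it chooses an action. Theorem 1 holds for these schedulers too, with the same proof, since they still cannot foresee the coins or the later delays.

**Almost-sure satisfaction in PTAs.** In a PTA, the scheduler can sustain a single infinite computation, provided that audits do not interrupt it. This raises the degree of undecidability.

**Theorem 2.** *Deciding whether some scheduler of a given PTA satisfies a given MITL formula almost surely is $\Sigma^1_1$-complete. Hardness holds without clocks, and membership holds for MTL.*

The proof is in Appendix A. Its main point is that the formula audits only the *last* read marked by the coin in each sweep of the channel. A scheduler thus cannot wait for the audit to pass and cheat afterwards.

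## 4 Upper bounds for CTMDPs

We now show that $\Pi^0_2$ is the exact level for CTMDPs. We first give an approximation algorithm for bounded horizons, and then reduce the general case to reachability between long delays. Fix a CTMDP with largest rate $\lambda$, an MTL formula $\varphi$, and an integer $K\ge1$ bounding the finite endpoints in $\varphi$.

**Bounded horizons.** An *$N$-step event* is a property of positions $0,\dots,N$ of a run. It may depend only on the states and on the comparisons of $\tau_j-\tau_i$ with the integers $0,\dots,K$. We assume that it is given by a procedure that evaluates it from these data.

**Lemma 5.** *The optimal probability of an $N$-step event can be computed to within any $\varepsilon>0$.*

*Proof.* Replace each delay $d$ by $\min(\lfloor md\rfloor/m,K+1)$, for a large integer $m$. The comparison of $\tau_j-\tau_i$ with $c\le K$ can change only if $\tau_j-\tau_i\in[c,c+N/m]$. Given the past, the last delay in this sum has density at most $\lambda$. So, under every scheduler, rounding affects the event with probability at most $\lambda N^3(K+1)/m$. Choose $m$ to make this at most $\varepsilon/2$.

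The rounded event depends on a finite tree of rounded histories. The distribution of the next state and the next rounded delay depends only on the current state and action, and it is computable to any precision. Backward induction on this tree therefore bounds the probability under every scheduler. The bound is attained by a scheduler that looks only at rounded histories. ∎

**Proposition 3.** *Suppose all intervals of $\varphi$ are bounded, and let $T$ be the sum of their right endpoints. Then the value of $\varphi$ can be computed to within $\varepsilon$ in space polynomial in the input size, $\lambda T$ and $\log(1/\varepsilon)$.*

*Proof.* Only positions with timestamp at most $T$ affect $\varphi$. Given the past, each delay $d$ satisfies $\mathbb E[e^{-\lambda d}]\le\frac12$. Hence $\Pr(\tau_N\le T)\le e^{\lambda T}2^{-N}$, which is at most $\varepsilon/2$ for $N\ge2\lambda T+\log_2(2/\varepsilon)$. Apply Lemma 5, with error $\varepsilon/2$, to the event that $\tau_N>T$ and the prefix satisfies $\varphi$. The tree has depth $N$ and can be evaluated depth-first, with numbers of polynomially many bits. ∎

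**Cutting runs at long delays.** Call a delay greater than $K$ a *pause*. Each delay is a pause with conditional probability at least $e^{-\lambda K}$. So almost surely the pauses cut the run into infinitely many finite *blocks* $b_0,b_1,\dots$. Across a pause, every timing constraint has a known truth value. This gives the following lemma, proved in Appendix B.

**Lemma 6.** *One can compute a finite set of types and a deterministic Rabin automaton $\mathcal D$ over it, with the following properties. The type of a block is computable from its labels and from the comparisons of its time differences with $0,\dots,K$. A word with infinitely many pauses satisfies $\varphi$ if and only if $\mathcal D$ accepts the sequence of types of its blocks.*

The *$n$-th checkpoint* $z_n$ is the pair consisting of the first state of $b_n$ and the state of $\mathcal D$ after $b_0,\dots,b_{n-1}$. Checkpoints range over a finite set $Z$, and $z_n$ is known as soon as $b_n$ begins. The acceptance condition gives pairs $(A_i,G_i)$ of subsets of $Z$. The formula holds when, for some $i$, the checkpoints visit $A_i$ finitely often and $G_i$ infinitely often.

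Given the history up to a checkpoint $z$, the future is a run started afresh from $z$ under the residual scheduler. Conversely, schedulers can be switched at checkpoints. For $A,U\subseteq Z$, let
$$R_z(A,U)=\sup_\sigma\Pr\nolimits_z^\sigma\big(\exists n\ge1:\ z_n\in U\text{ and }z_1,\dots,z_n\notin A\big),$$
where the process starts from $z$. This is the supremum over $N$ of the optimal probabilities of $N$-step events. By Lemma 5, it is left-c.e., uniformly in all the data.

A set $U\subseteq G_i$ is *sustainable for $i$* if $R_z(A_i,U)=1$ for all $z\in U$. Let $U^*$ be the union of all sustainable sets.

**Proposition 4.** *The value of $\varphi$ is $R_{z_0}(\emptyset,U^*)$.*

*Proof.* Let $\varepsilon>0$. A scheduler can reach $U^*$ with probability at least $R_{z_0}(\emptyset,U^*)-\varepsilon$. It is then in some set $U$ that is sustainable for some $i$. At its $k$-th visit to $U$, it switches to a scheduler that returns to $U$, avoiding $A_i$, with probability at least $1-\varepsilon2^{-k}$. All returns succeed with probability at least $1-\varepsilon$, and then $\varphi$ holds. So the value is at least $R_{z_0}(\emptyset,U^*)$.

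Conversely, fix a scheduler. Up to a null set, the runs satisfying $\varphi$ form a countable union of events $E$, indexed by $i$, by $n_0$ and by a non-empty $U\subseteq G_i$. The event $E$ says that $z_n\notin A_i$ for all $n>n_0$, and that $U$ is the set of elements of $G_i$ visited infinitely often. Let $\mathcal F_n$ be generated by the history up to checkpoint $n$. For $n\ge n_0$ we have
$$\Pr(E\mid\mathcal F_n)\le R_{z_n}(A_i,U).$$
Suppose $\Pr(E)>0$. By the zero–one law, the left-hand side tends to $1$ along some run of $E$. That run visits every $z\in U$ infinitely often, so $R_z(A_i,U)=1$ for all $z\in U$. Hence $U$ is sustainable. It follows that almost every run satisfying $\varphi$ visits $U^*$ at some checkpoint $n\ge1$. ∎

**Theorem 3.** *For CTMDPs against MITL, and against MTL, the threshold problem is $\Pi^0_2$-complete. The possible values are exactly the left-c.e. reals in $[0,1]$.*

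*Proof.* Hardness and the realisation of left-c.e. reals follow from Theorem 1, the value $0$ being trivial. By Proposition 4, every value is left-c.e., since $U^*$ is a fixed finite set.

For a uniformly left-c.e. real $y=\sup_N y_N$, the statement $y\ge\theta$ reads $\forall k\,\exists N\ y_N>\theta-2^{-k}$, so it is $\Pi^0_2$. In particular, sustainability is $\Pi^0_2$. By Proposition 4 and monotonicity, the value is at least $\theta$ exactly when there is a family of sustainable sets whose union $V$ satisfies $R_{z_0}(\emptyset,V)\ge\theta$. There are finitely many candidate families, and $\Pi^0_2$ is effectively closed under finite conjunctions and disjunctions. ∎

Two degrees remain undetermined: that of the threshold problem for PTAs, and that of almost-sure satisfaction for CTMDPs. Both problems are $\Pi^0_2$-hard by Theorem 1.

## A Proof of Theorem 2

**Computations in rounds.** It is $\Sigma^1_1$-complete whether a nondeterministic Turing machine has a computation from the empty tape that visits a given state infinitely often [15]. We turn such a machine into a finite graph $\mathcal G$ with an initial vertex and some accepting vertices. Its edges are labelled by $\mathit{tick}$, or by operations $!m$ and $?m$ over a finite alphabet containing $\#$.

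Every path from the initial vertex begins with a tick, and each tick opens a new *round*. The finite control ensures three properties:

- round $0$ contains no read;
- every completed round writes $\#$ exactly once, as its last write;
- the last read of every later completed round is $?\#$.

A path is a *computation* if it has infinitely many rounds, and each round after round $0$ reads exactly the word written by the preceding one. Round $0$ writes the initial configuration, and each later round writes a successor of the configuration that it reads. A finite control suffices for this. So it is $\Sigma^1_1$-hard to decide whether $\mathcal G$ has a computation that visits accepting vertices infinitely often.

**The PTA.** The PTA has no clocks. From an unlabelled initial state, the scheduler walks through $\mathcal G$; dead ends lead to an unlabelled sink. Each edge produces a position labelled $\mathit{tick}$, $w_m$ or $r_m$, and also $\mathit{acc}$ if its target is accepting. After each read, a fair coin produces one extra position, which is labelled $\mathit{yes}$ on heads. The walk continues in both cases. All positions of round $t$ also carry the *colour* $c_{t\bmod3}$.

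For the reads of round $t\ge1$, define $D_k$ and correctness as in Section 3, using only the reads of round $t$ and the writes of round $t-1$. We note two facts.

- **F1** If all reads of round $t$ are correct, they spell a prefix of the word written in round $t-1$, by the proof of Lemma 1(a). If the round is completed, this prefix ends in $\#$, and so it is the whole word.
- **F2** The sets $D_k$ are disjoint. So round $t$ has at most as many correct reads as round $t-1$ has writes.

**The formula.** Let $w=\bigvee_m w_m$ and $r=\bigvee_m r_m$. Redefine $\mathsf E\,\alpha=\neg\mathit{tick}\,\mathsf U\,\alpha$, and put
$$\mathsf N_I\,\alpha=\bigvee_{i\in\mathbb Z/3}\Big(c_i\wedge\big(\neg c_{i+2}\,\mathsf U_I\,(c_{i+1}\wedge\alpha)\big)\Big).$$
This says that $\alpha$ holds in the next round, at a distance in $I$. Let
$$\begin{aligned}
\mathit{last}&=r\wedge\bigcirc(\mathit{yes}\wedge\neg\mathsf E\,\mathit{yes}),\\
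\mathit{prev}&=r\wedge\big((\neg r\wedge\neg\mathit{tick})\,\mathsf U\,\mathit{last}\big),\\
\mathit{due}&=w\wedge\mathsf N_{>1}\mathit{last}\wedge\neg\mathsf N_{>1}\mathit{prev},\\
\mathit{correct}&=\neg\mathsf E(\mathit{due}\wedge\mathsf E\,\mathit{due})\wedge\textstyle\bigvee_m\big(\mathsf E(\mathit{due}\wedge w_m)\wedge\mathsf N(\mathit{last}\wedge r_m)\big),\\
\psi&=\Box\Diamond\mathit{tick}\wedge\Box\Diamond\mathit{acc}\wedge\Box\big((\mathit{tick}\wedge\mathsf N\,\mathit{last})\Rightarrow\mathit{correct}\big).
\end{aligned}$$
Consider a run with infinitely many rounds. As in Lemma 2, the last conjunct of $\psi$ says that, in every round containing a $\mathit{yes}$, the read just before the last $\mathit{yes}$ is correct.

**Hardness.** Suppose $\mathcal G$ has a computation with infinitely many accepting visits. The scheduler follows it with the timestamps of Lemma 1(b), and enters tick and coin positions without delay. The $k$-th read overall then has the $k$-th write overall as its only due write, so every read is correct. Time diverges because each $\#$ is read more than one time unit after it is written. Hence $\psi$ holds on every run.

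Conversely, suppose some scheduler satisfies $\psi$ almost surely. Consider a history ending with an incorrect read, and let $l$ be the number of writes in the preceding round. Correctness of a read is determined before its coin is tossed. So by F2, with conditional probability at least $2^{-(l+1)}$, this read is followed by $\mathit{yes}$ and no later correct read of the round is. On that event, either the round never ends or its last $\mathit{yes}$ follows an incorrect read. In both cases $\psi$ fails.

Therefore, almost surely, no incorrect read occurs. Some run then satisfies $\psi$ and has only correct reads. By F1, it is a computation with infinitely many accepting visits.

**Membership.** Take any PTA and any MTL formula. If a randomised scheduler achieves satisfaction and time divergence almost surely, then by Fubini's theorem so does a deterministic one, obtained by fixing its random seed.

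Generate the probabilistic choices of the PTA from independent uniform digits, in a base that is a common denominator of its probabilities. A deterministic scheduler is then a map from finite digit sequences to delays and actions. It can be coded by some $\sigma\in\mathbb N^{\mathbb N}$. The condition that $\sigma$ respects the guards and invariants is arithmetical in $\sigma$. So is the set of infinite digit sequences whose run diverges and satisfies the formula.

The measure of a $\Sigma^0_k(\sigma)$ set is uniformly computable from the $k$-th jump of $\sigma$ (see [11]). We can thus compute an arithmetical formula in $\sigma$ stating that this measure is $1$. Quantifying $\sigma$ existentially gives a $\Sigma^1_1$ sentence. ∎

## B Proof of Lemma 6

Let $\mathcal U$ be the set of until subformulas of $\varphi$. For $\chi=\alpha\,\mathsf U_I\,\beta$ in $\mathcal U$, define a bit $v_n(\chi)$ as follows. It is $1$ if $\beta$ holds at some position $j$ in $b_n$ or later, and $\alpha$ holds from the first position of $b_n$ up to $j$, excluded.

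A distance greater than $K$ belongs to $I$ exactly when $I$ is unbounded. So $\chi$ holds at a position of $b_n$ exactly in the following two cases:

- it has a witness inside $b_n$; or
- $I$ is unbounded, $\alpha$ holds at all later positions of $b_n$, and $v_{n+1}(\chi)=1$.

By induction on subformulas, these rules determine all truth values in $b_n$ from $b_n$ and $v_{n+1}$.

We can apply the same rules to any block $b$ and any vector $v\in\{0,1\}^{\mathcal U}$. From the resulting truth values, we record the following bits:

- $f_\chi(b,v)$: $\beta$ holds at some position of $b$, and $\alpha$ holds at all earlier positions of $b$;
- $g_\chi(b,v)$: $\alpha$ holds throughout $b$;
- $e(b,v)$: $\varphi$ holds at the first position of $b$.

The *type* of $b$ is the table of these bits for all $v$. There are finitely many possible tables, and the type is computable from the data named in the lemma.

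The true sequence $(v_n)$ satisfies, for all $n$ and $\chi$,
$$v_n(\chi)=1\iff\exists k\ge n:\ f_\chi(b_k,v_{k+1})\ \text{ and }\ g_\chi(b_l,v_{l+1})\text{ for all }n\le l<k .$$
The bits $f_\chi$ and $g_\chi$ depend only on the components of $v$ indexed by proper subformulas of $\chi$. By induction on $\chi$, this system has exactly one solution.

Hence the word satisfies $\varphi$ exactly when the system has a solution with $e(b_0,v_1)=1$. This is a monadic second-order property of the sequence of types. By the theorems of Büchi and McNaughton [17], it is recognised by a computable deterministic Rabin automaton. ∎
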